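# Exact rates of estimation for conservative fragmentation chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe the sizes of the fragments of a conservative fragmentation chain when they fall below a threshold $\varepsilon$. We show that the minimax rate for estimating a splitting density of smoothness $s$ at a point is exactly $\varepsilon^{s/(2s+3)}$, provided that the characteristic equation has no root close to the imaginary axis, or that very uneven splits are rare enough. The upper bound removes the polynomial loss in the rate of Hoffmann and Krell, and the lower bound answers a question that they left open. Some hypothesis of this kind is necessary: in a smooth one-parameter model, every estimator is polynomially slower than $\varepsilon^{1/2}$.

**Keywords:** fragmentation chains; minimax rates; renewal theory; unlabelled data.

## 1. Introduction

### 1.1. Motivation

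A block of unit mass breaks at random, its pieces break in turn according to the same law, and each piece is frozen once its size is less than $\varepsilon$. Bertoin and Martínez [3] proposed this model for mineral crushing. Hoffmann and Krell [6] asked what the frozen sizes reveal about the splitting law. For its size-biased density $\beta$, of smoothness $s$, their Theorem 4 states the rate $\varepsilon^{\gamma s/(2s+3)}$, where $\gamma<1$ depends on moment conditions. They expected $s/(2s+3)$ to be the optimal exponent and left the lower bound open [6, Section 4.3].

The obstacle is that the genealogy is hidden. If it is revealed, as in the parametric lower bound of [6], one observes about $1/\varepsilon$ independent splits, and the rate becomes $\varepsilon^{s/(2s+1)}$. A sharp lower bound must therefore measure the information lost with the labels.

The fluctuations of the frozen sizes are better understood. Janson and Neininger [8] proved that the number of fragments has a phase transition, governed by the complex roots of a characteristic equation. Iksanov, Kolesko and Meiners [7] extended this to general branching processes, and Rubenthaler [11] studied Gaussian fluctuations of the empirical measure of [6]. These papers do not treat minimax estimation.

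### 1.2. Organization and results of the paper

Section 2 describes the model, and Section 3 states the results.

- Theorem 1 gives a mean square expansion of the empirical measure, uniformly in the test function. It also shows that Theorem 1 of [6] is false without a condition on the roots.
- Theorem 2 gives the rate $\varepsilon^{1/2}$ for moments, and Theorem 3 gives the rate $\varepsilon^{s/(2s+3)}$ for $\beta$. The estimator of Theorem 3 corrects for the roots, which may be arbitrarily close to the imaginary axis.
- Theorem 4, our main result, is the matching lower bound. It holds locally around every regular splitting law.
- Theorem 5 shows that, with no hypothesis beyond smoothness, these rates are out of reach of any estimator.

Section 4 discusses the hypotheses and what remains open. The proofs are in Section 5.

## 2. Statistical model

### 2.1. Fragmentation chains

A fragment of size $y$ is replaced by fragments of sizes $ys_1,ys_2,\dots$, where $\mathbf s=(s_i)$ has law $\nu$, independently for different fragments [2]. Splitting times play no role here. We write $\xi_v$ for the size of the node $v$ of the genealogical tree and $v-$ for its parent.

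**Assumption A.** The dislocation measure $\nu$ is a probability, and $\nu$-almost surely $\sum_is_i=1$ and $\max_is_i<1$.

Define $\pi$ by $\int f\,d\pi=\int\sum_is_if(-\log s_i)\,d\nu$.

**Assumption B.** The probability $\pi$ has a density, with $\pi(x)\le Le^{-bx}$ for some $L>0$ and $b>1$.

Both assumptions are in force throughout. We set
$$\beta(a)=a^{-1}\pi(-\log a),\qquad m_k=\int x^k\pi(x)\,dx,\qquad m=m_1,\qquad \mathcal L(z)=\int e^{-zx}\pi(x)\,dx .$$
As in [6], $\pi\in\Pi(\kappa)$ means that $\mathcal L(-\kappa)<\infty$, and $\pi\in\mathcal R(\kappa)$ means that $\pi(x)=O(x^{\kappa-1})$ at $0$.

### 2.2. Observation scheme

We start from size $1$ and set $\mathcal U_\varepsilon=\{v:\xi_{v-}\ge\varepsilon>\xi_v\}$. The observation $X_\varepsilon$ is the multiset of the sizes $\xi_v$, $v\in\mathcal U_\varepsilon$, which is all that the estimators of [6] use. It is equivalent to the probability measure
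$$Y_\varepsilon=\sum_{v\in\mathcal U_\varepsilon}\xi_v\,\delta_{\log(\varepsilon/\xi_v)} .$$
The quantity $\mathcal E_\varepsilon(g)$ of [6] is $Y_\varepsilon(f)$ with $f(x)=g(e^{-x})$. Its limit is $Y_\infty(f)$, where $Y_\infty(dx)=m^{-1}\pi((x,\infty))\,dx$. Measurement errors are treated in Section 4.3.

### 2.3. First estimates

Let $U=\sum_{j\ge0}\pi^{*j}$. For $F\ge0$, induction on generations gives
$$\mathbb E\sum_v\xi_vF(-\log\xi_v)=\int F\,dU. \tag{1}$$

A *root* is a zero of $1-\mathcal L$ in $\{\Re z>-b\}$. Roots are counted with multiplicity. The root $0$ is simple, and the others have negative real part. By the Riemann–Lebesgue lemma, there are finitely many in $\{\Re z\ge-\vartheta\}$ for each $\vartheta<b$. We call a root *slow* if $z\ne0$ and $\Re z>-1/2$.

Given $\vartheta$, define
$$\mathsf u_\vartheta(r)=\sum_{\Re z>-\vartheta}\operatorname{Res}_z\frac{e^{zr}}{1-\mathcal L(z)},\qquad N(r)=\int\mathsf u_\vartheta(r-x)\,Y_\varepsilon(dx),$$
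$$p(x)=\int_x^\infty N(x-w)\pi(w)\,dw .$$
Thus $N$ is a random real exponential polynomial. If $0$ is the only root in the sum, then $N=1/m$ and $p$ is the density of $Y_\infty$.

## 3. Main results

### 3.1. A rate of convergence for the empirical measure

Write $|f|_q=(\int_0^\infty|f(x)|^qe^{-bx}dx)^{1/q}$.

**Theorem 1.** *(i) Let $0<\vartheta<b/2$ with $\vartheta\neq1/2$, and suppose that $|1-\mathcal L|\ge c_0>0$ on the line $\Re z=-\vartheta$. There is $C=C(L,b,\vartheta,c_0)$ such that, for all $\varepsilon<1$ and all $f$ with $|f|_2<\infty$,*
$$\mathbb E\Big|Y_\varepsilon(f)-\int fp\Big|^2\le C\big(\varepsilon|f|_2^2+\varepsilon^{2\vartheta}|f|_1^2\big).$$
*In particular, if $0$ is the only root in $\{\Re z\ge-1/2\}$, then $\mathbb E|Y_\varepsilon(f)-Y_\infty(f)|^2\le C\varepsilon|f|_2^2$.*

*(ii) If $z_0\ne0$ is a root, there is a continuous $f$ with compact support in $(0,\infty)$ such that $\mathbb EY_\varepsilon(f)-Y_\infty(f)$ is not $O(\varepsilon^\eta)$ for any $\eta>-\Re z_0$.*

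### 3.2. The parametric case

Suppose that the mean number of pieces $d_*=\mathcal L(-1)$ is known, as it is for binary fragmentations. Set
$$\widehat m_1=\frac{d_*-1}{\varepsilon\,\#\mathcal U_\varepsilon},\qquad \widehat m_k=k\,\widehat m_1\int x^{k-1}Y_\varepsilon(dx).$$

**Theorem 2.** *If $b>2$ and $0$ is the only root in $\{\Re z\ge-1/2\}$, then $\varepsilon^{-1/2}(\widehat m_k-m_k)$ is tight for every $k\ge1$.*

This is the rate that appears in the lower bound [6, Theorem 3].

### 3.3. The nonparametric case

*Preliminaries.* Fix $s>0$ and $a\in(0,1)$, and put $x_a=\log(1/a)$ and $v_\varepsilon=\varepsilon^{s/(2s+3)}$. Let $\Sigma(s,L)$ be the set of $\nu$ such that $\beta(0)=0$ and $\beta$ has Hölder norm of order $s$ at most $L$ on $[0,1]$. Assumption B then holds with $b=1+\min(s,1)$. The corresponding densities $\pi$ form a relatively compact subset of $L^1(e^{x/2}dx)$. Hence the moduli of their roots in $\{\Re z\ge-1/2\}$ are bounded by some $R=R(s,L)$.

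**Definition 1.** The class $\Sigma_0(s,L)$ consists of the $\nu\in\Sigma(s,L)$ with no slow root. For $J\ge1$, the class $\Sigma_J(s,L)$ consists of the $\nu\in\Sigma(s,L)$ with at most $J$ slow roots and with
$$\pi((0,x))\le Lx^{\kappa}\quad\text{for all }x>0,\qquad\text{where } \kappa=\frac{s+2J(2s+3)}3 .$$
For $J=0$ we set $\kappa=s+1$.

*Construction of an estimator.* Let $h=\varepsilon^{1/(2s+3)}$ and $\delta=\varepsilon^{1/(2\kappa+1)}$. Take a smooth kernel $\varphi$ supported in $(0,1)$, with integral $1$ and with vanishing moments of orders $1,\dots,\lceil\kappa+s+1\rceil$. Set
$$\widehat p_{j,h}(x)=(-1)^jh^{-j-1}\int\varphi^{(j)}\Big(\frac{w-x}h\Big)Y_\varepsilon(dw).$$

Let $\mathcal N$ be the set of real functions $g$ such that $\prod_{i=1}^J(\partial-z_i)g'=0$ for some complex $z_i$ with $|z_i|\le R$. Choose $\widehat N\in\mathcal N$ to minimize
$$\max_{0\le j\le2J}\big|g^{(j)}(0)-\widehat p_{j,\delta}(0)\big|$$
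to within $\varepsilon$. This can be done measurably by searching a countable dense subset.

Write $(f\star g)(x)=\int_0^xf(x-w)g(w)\,dw$, and let $\widehat\varrho$ solve the Volterra equation $\widehat N(0)\widehat\varrho+\widehat N'\star\widehat\varrho=\widehat N'$. Our estimator is
$$\widehat\beta(a)=\frac1{a\widehat N(0)}\Big(-\widehat p_{1,h}(x_a)+\widehat\varrho(0)\,\widehat p_{0,h}(x_a)+\int_0^{x_a}\widehat\varrho\,'(x_a-w)\,Y_\varepsilon(dw)\Big),$$
with the value $0$ if $\widehat N(0)=0$. When $J=0$, the function $\widehat N$ is constant and $\widehat\varrho=0$.

*Upper rates of convergence.*

**Theorem 3.** *For all $s,L>0$ and $J\ge0$,*
$$\lim_{T\to\infty}\ \limsup_{\varepsilon\to0}\ \sup_{\nu\in\Sigma_J(s,L)}\mathbb P_\nu\big(|\widehat\beta(a)-\beta(a)|>Tv_\varepsilon\big)=0 .$$

*Lower rates of convergence.*

**Definition 2.** The measure $\nu$ is *regular* if it produces at most $\bar d<\infty$ pieces and the following holds for some $\alpha\ge1$. When the pieces are listed in uniformly random order, the splits into $d$ pieces have the sub-probability density
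$$\rho_d(\mathbf s)=\ell_d(\mathbf s)\prod_{i=1}^ds_i^{\alpha-1}$$
with respect to $ds_1\cdots ds_{d-1}$. Each $\ell_d$ is either zero, or positive and Lipschitz on the closed simplex, and $\ell_2$ is not zero.

We write $\|\cdot\|$ for the total variation norm.

**Theorem 4.** *Let $\nu_0$ be regular, $s>0$ and $a\in(0,1)$. There is a constant $C$ with the following property. For $0<\tau\le1$ and small $\varepsilon$, there is $\nu_\varepsilon$, differing from $\nu_0$ only in the density of binary splits, such that*
$$\|\beta_\varepsilon-\beta_0\|_{C^s}\le C\tau,\qquad \beta_\varepsilon(a)-\beta_0(a)\ge2a\tau v_\varepsilon,\qquad\big\|\mathrm{Law}_{\nu_\varepsilon}(X_\varepsilon)-\mathrm{Law}_{\nu_0}(X_\varepsilon)\big\|\le C\tau .$$
*Consequently, for every $J\ge0$ and all large $L$, there is $c>0$ such that*
$$\liminf_{\varepsilon\to0}\ \inf_F\ \sup_{\nu\in\Sigma_J(s,L)}\mathbb P_\nu\big(|F(X_\varepsilon)-\beta(a)|\ge cv_\varepsilon\big)>0,$$
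*where $F$ ranges over all estimators. This remains true if the supremum is restricted to binary fragmentations satisfying the hypotheses of [6, Theorem 4].*

Thus $\varepsilon^{s/(2s+3)}$ is the minimax rate on each class $\Sigma_J(s,L)$ with $L$ large.

### 3.4. A model in which these rates fail

**Theorem 5.** *There are $\eta_0,\theta_0>0$ and regular measures $\nu_\theta=\nu_0+\theta\dot\nu$, $0\le\theta\le\theta_0$, with at most three pieces and polynomial densities, such that $m_1(\pi_\theta)=(1-\theta)m_1(\pi_0)$ and*
$$\big\|\mathrm{Law}_{\nu_{\theta_\varepsilon}}(X_\varepsilon)-\mathrm{Law}_{\nu_0}(X_\varepsilon)\big\|\to0\qquad\text{for }\theta_\varepsilon=\varepsilon^{1/2-\eta_0}.$$

In this model $\beta_\theta-\beta_0$ is $\theta$ times a non-zero polynomial. So no estimator of $m_1$, or of $\beta(a)$ for $a$ outside a finite set, has error $o(\varepsilon^{1/2-\eta_0})$ uniformly in $\theta$. For large $s$ and $L$, Theorem 3 therefore fails on the whole ball $\Sigma(s,L)$, whatever the estimator.

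## 4. Discussion

### 4.1. Concerning Theorem 1

Theorem 1 of [6] asserts a mean square error $o(\varepsilon^{1/2})$, and better, under exponential moment conditions alone. Consider binary splits with a $\mathrm{Beta}(k,k)$ ratio, for which $\pi\in\Pi(k)$. As $k\to\infty$, $\mathcal L(z)\to2^{-z}$ locally uniformly in $\{\Re z>-1\}$. By Hurwitz's theorem, for large $k$ there is a root $z_0\neq0$ with $\Re z_0>-1/4$. Theorem 1(ii) then contradicts the assertion.

The cause is that the renewal estimate used in [6, Proposition 1] contains no condition on the roots. The proofs of Theorems 2 and 4 of [6] depend on that estimate.

The role of the roots, and the martingale method of our proof, are those of [8, 7]. What Theorem 1(i) adds is the explicit dependence on $f$, which kernel estimators require.

### 4.2. Concerning Theorems 3, 4 and 5

Without slow roots, Theorem 3 needs none of the conditions $\kappa_1\ge4$, $\kappa_2>1$ and $s<3\kappa_2$ of [6].

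The exponent stated in [6] approaches $s/(2s+3)$ only when $\pi$ has all exponential moments. In that case Theorem 3 gives the exact exponent with no restriction on the roots. Indeed, $J$ is finite, and $\pi\in\Pi(\kappa+1)$ implies $\pi((0,x))=O(x^\kappa)$. To see this, note that conservation of mass gives, for $y<1/2$,
$$\tfrac y2\,\nu\big(\tfrac y2\le1-\max_is_i<y\big)\le\pi\big((\log\tfrac1y,\infty)\big)=O(y^{\kappa+1}).$$
Sum over dyadic $y$, and use $\pi((0,x))\le\nu(1-\max_is_i<x)$.

We do not determine the minimax rate when there are slow roots and $\pi$ is less flat at $0$ than Definition 1 requires. Theorem 5 shows only that it can be slower than $v_\varepsilon$. We do not know whether this can happen for binary fragmentations.

The lower bounds rest on inserting a leaf at a random place in the tree. Leaf insertion is used to construct exact couplings in [10, 4]; here we need instead the variance of the resulting likelihood ratio. The loss of information that we exploit is known for independent pairs as the broken sample phenomenon [5, 1, 9].

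### 4.3. Measurements with limited accuracy

In [6], each size carries an error bounded by $\sigma=O(\varepsilon^3)$. If the errors are i.i.d. and independent of the chain, Theorems 3–5 remain valid for $\sigma=o(\varepsilon^2)$, with an extra $o(1)$ in the total variation bounds.

Indeed, by (1) and Lemma 1 below, the mean number of fragments with size within $\sigma$ of $\varepsilon$ is $O(\sigma\varepsilon^{-2})$. So $\mathcal U_\varepsilon$ is unchanged with probability tending to one, and the noisy data are then a randomization of $X_\varepsilon$. This gives the lower bounds.

For the upper bound, $\widehat p_{j,h}$ changes by $O(\varepsilon h^{-j-2})$. This is at most the stochastic error $\varepsilon^{1/2}h^{-j-1/2}$ found in Section 5.3, and the same holds with $\delta$ in place of $h$. The integral in $\widehat\beta(a)$ changes by $O_{\mathbb P}(\varepsilon)$, because $\mathbb EY_\varepsilon$ has a bounded density.

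## 5. Proofs

We write $A\lesssim B$ if $A\le CB$ for a constant $C$, whose value may change from line to line.

### 5.1. Preliminaries: the renewal density

The following lemma is classical; see Stone [12].

**Lemma 1.** *We have $U=\delta_0+\mathsf u(r)\,dr$ with $\mathsf u\lesssim1$. Under the hypotheses of Theorem 1(i), $\mathsf u_\vartheta*\pi=\mathsf u_\vartheta$ on $\mathbb R$, and $|\mathsf u(r)-\mathsf u_\vartheta(r)|\lesssim e^{-\vartheta r}$ for all $r\in\mathbb R$.*

*Proof.* Since $\pi((0,1/(2L)))\le1/2$, the measure $U$ is uniformly bounded on unit intervals. So $\mathsf u=\pi*U$ is bounded.

The continuous function $\mathsf u-\pi=\pi*\mathsf u$ has Laplace transform $\mathcal L^2/(1-\mathcal L)$. By Plancherel's theorem, this is integrable on the lines $\Re z=1$ and $\Re z=-\vartheta$. Invert the transform on the first line and move the contour to the second. The residues add up to $\mathsf u_\vartheta(r)$, and the remaining integral is $O(e^{-\vartheta r})$.

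Finally, $\mathsf u_\vartheta-\mathsf u_\vartheta*\pi$ is a sum of residues of the entire function $e^{zr}$, so it vanishes. ∎

By (1), the tree stopped at $\varepsilon$ has $O(1/\varepsilon)$ nodes on average. In particular, it is finite.

### 5.2. Proof of Theorem 1

*Step 1: A harmonic function.* Put $t=\log(1/\varepsilon)$. For $r\ge0$, let $A(r)=\int_0^\infty f(x)\pi(r+x)\,dx$, so that $|A(r)|\le L|f|_1e^{-br}$. Define
$$\Phi(r)=\int_{[0,r]}A(r-w)\,U(dw)\quad(r\ge0),\qquad\Phi(r)=f(-r)\quad(r<0),$$
$$H(r)=\int_0^\infty\mathsf u_\vartheta(r-w)A(w)\,dw,\qquad F=\Phi-H .$$
By the renewal equation and Lemma 1, $F(r)=\int F(r-x)\pi(x)\,dx$ for $r\ge0$, and
$$|F(r)|\le|f(-r)|1_{\{r<0\}}+C|f|_1e^{-\vartheta r}\qquad(r\in\mathbb R).$$
Let $r_v=\log(\xi_v/\varepsilon)$. By Fubini's theorem, $\int H(-x)Y_\varepsilon(dx)=\int_0^\infty A(w)N(-w)\,dw=\int fp$. Therefore
$$Y_\varepsilon(f)-\int fp=\sum_{v\in\mathcal U_\varepsilon}\xi_vF(r_v).$$

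*Step 2: The variance.* Reveal the stopped tree one generation at a time. The sum of $\xi_vF(r_v)$ over the current fragments is a martingale started at $F(t)$. Since $\sum_is_i=1$, Jensen's inequality bounds the conditional variance contributed by the split of $v$ by $\xi_v^2V(r_v)$, where
$$V(r)=\int|F(r-x)|^2\pi(x)\,dx\lesssim e^{-br}|f|_2^2+e^{-2\vartheta r}|f|_1^2 .$$
We used $2\vartheta<b$ here. By (1), the second moment of the terminal value is at most
$$|F(t)|^2+\int_{[0,t]}e^{-w}V(t-w)\,U(dw)\lesssim|F(t)|^2+V(t)+\varepsilon\int_0^te^rV(r)\,dr .$$
Since $b>1$, $\vartheta\ne1/2$ and $|f|_1\lesssim|f|_2$, the bound in (i) follows. For the last assertion of (i), take $\vartheta$ slightly larger than $1/2$.

*Step 3: Proof of (ii).* By (1), $\mathbb EY_\varepsilon(f)=\Phi(t)$. The Laplace transforms on $[0,\infty)$ satisfy $\widetilde A=(1-\mathcal L)\widetilde\Phi$. Suppose that $\Phi(t)-Y_\infty(f)=O(e^{-\eta t})$ with $\eta>-\Re z_0$. Then $\widetilde\Phi$ continues analytically to $z_0$, so that
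$$0=\widetilde A(z_0)=\int_0^\infty f(x)\,e^{z_0x}\int_x^\infty e^{-z_0w}\pi(w)\,dw\,dx .$$
The function multiplying $f(x)$ is continuous and equals $1$ at $x=0$. A non-zero $f\ge0$ supported near $0$ gives a contradiction. ∎

### 5.3. Proofs of Theorems 2 and 3

For Theorem 2, note that $Y_\varepsilon(e^x)=\varepsilon\,\#\mathcal U_\varepsilon$, $Y_\infty(e^x)=(d_*-1)/m$ and $Y_\infty(x^{k-1})=m_k/(km)$. These test functions have finite norm $|\cdot|_2$ because $b>2$. Theorem 1(i) gives the result. We turn to Theorem 3.

*Step 1: Uniformity.* It suffices to show that any sequence $\varepsilon\to0$, $\nu=\nu_\varepsilon\in\Sigma_J(s,L)$ has a subsequence along which the error is $O_{\mathbb P}(v_\varepsilon)$. By compactness, we may assume that $\mathcal L$ converges uniformly on $\{\Re z\ge-1/2\}$ to the transform of a probability density.

Choose $\vartheta<1/2$ so close to $1/2$ that $\varepsilon^\vartheta\le\varepsilon^{1/2}\min(h^{-1/2},\delta^{-1/2})$, and such that the limit has no root on the line $\Re z=-\vartheta$. Choose also $\vartheta'\in(0,\vartheta)$ such that $0$ is its only root in $\{\Re z\ge-\vartheta'\}$. By Rouché's theorem, Theorem 1(i) eventually applies with both $\vartheta$ and $\vartheta'$, with uniform constants.

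Define $N$ and $p$ using $\vartheta$. Then $N\in\mathcal N$. Since $Y_\infty(e^{-z\,\cdot})=(1-\mathcal L(z))/(mz)$, we have
$$N(r)-\frac1m=\oint\frac{e^{zr}\,(Y_\varepsilon-Y_\infty)(e^{-z\,\cdot})}{1-\mathcal L(z)}\,dz,$$
where $\oint$ is the normalized Cauchy integral around the rectangle $[-\vartheta,1]\times[-R-1,R+1]$. Apply Theorem 1(i) with $\vartheta'$ to the test functions $e^{-z\,\cdot}$. It shows that $N-1/m$ and its derivatives tend to $0$ in probability, locally uniformly. Note that $m$ stays bounded and bounded away from $0$.

*Step 2: Kernel estimates.* By Lemma 1, $N*\pi=N$ on $\mathbb R$. Hence
$$p=N-N\star\pi\quad\text{on }[0,\infty). \tag{2}$$
So $p$ has Hölder norm of order $s+1$ that is $O_{\mathbb P}(1)$ on $[0,x_a+1]$.

By Theorem 1(i), replacing $Y_\varepsilon(dw)$ with $p(w)\,dw$ changes $\widehat p_{j,h}(x)$ by $O_{\mathbb P}(\varepsilon^{1/2}h^{-j-1/2})$. The same holds with $\delta$ in place of $h$. Taylor's formula gives
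$$\widehat p_{j,h}(x)=p^{(j)}(x)+O_{\mathbb P}(h^{s+1-j}),\qquad j\in\{0,1\},\ x\in\{0,x_a\}. \tag{3}$$
If $J\ge1$, then (2) and Definition 1 give $\sup_{[0,\delta]}|p-N|=O_{\mathbb P}(\delta^\kappa)$. Hence
$$\widehat p_{j,\delta}(0)=N^{(j)}(0)+O_{\mathbb P}(\delta^{\kappa-j}),\qquad0\le j\le2J .$$
For $J=0$ this is (3) at $x=0$. In both cases $\delta^{\kappa-2J}\le v_\varepsilon$.

*Step 3: Extrapolation.* Since $N\in\mathcal N$, the derivatives of $\widehat N-N$ at $0$ of orders $0,\dots,2J$ are $O_{\mathbb P}(v_\varepsilon)$. This difference solves a monic linear differential equation of order $2J+1$ with bounded constant coefficients. Therefore
$$\|\widehat N-N\|_{C^3[0,x_a]}=O_{\mathbb P}(v_\varepsilon).$$
Let $\varrho$ solve $N(0)\varrho+N'\star\varrho=N'$. By Gronwall's lemma, $\|\varrho\|_{C^2[0,x_a]}=O_{\mathbb P}(1)$ and $\|\widehat\varrho-\varrho\|_{C^1[0,x_a]}=O_{\mathbb P}(v_\varepsilon)$.

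*Step 4: Inversion.* The function $N-\varrho\star N$ has derivative zero, so it equals $N(0)$. By (2),
$$(p-\varrho\star p)(x)=N(0)\Big(1-\int_0^x\pi\Big).$$
Differentiating gives
$$N(0)\,\pi=-p'+\varrho(0)p+\varrho'\star p .$$
Compare this identity at $x_a$ with the definition of $\widehat\beta(a)$. By (3) and Step 3, it remains only to bound $\int_0^{x_a}\varrho'(x_a-w)\,dZ(w)$, where $Z(w)=Y_\varepsilon((0,w])-\int_0^wp$. Theorem 1(i) gives $\mathbb E|Z(w)|\lesssim\varepsilon^\vartheta\le v_\varepsilon$ uniformly in $w$. An integration by parts completes the proof. ∎

### 5.4. Preliminaries to the lower bounds

From now on we rescale so that the threshold is $1$ and the initial size is $n=1/\varepsilon$. Nodes of size less than $1$ are *leaves*, and the others are *internal*. Children are listed in uniformly random order.

Each leaf carries an independent mark $\omega$ in a standard probability space $(\Omega,\mathbb Q)$. Marks are needed only in Section 5.6. Let $\mathbb P_y$ be the law of the tree grown from size $y$, and let $P_y$ be the law of its multiset of marked leaves.

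Finite complex measures on multisets form a commutative Banach algebra for the norm $\|\cdot\|$, the product being convolution with respect to union. We write $[e]$ for the Dirac mass at the single marked leaf $e=(x,\omega)$. For a list of sizes $\mathbf b$, we put $|\mathbf b|=\sum_ib_i$ and $P_{\mathbf b}=\prod_iP_{b_i}$.

Let $\nu$ be regular. Then $\mu(x)=\beta(x)/x$, the mean density of the ratios, is bounded. We allow one *modification* of the chain: the law of the splits that produce exactly two pieces, both leaves, may be changed in a size-dependent way, keeping its total mass. This affects only parents of size less than $2$, and does not change the law of the internal nodes. Constants do not depend on the modification.

We use two consequences of regularity. First, the siblings of a given child in a $d$-split of size $y$ have density $q_y(\mathbf b)=y^{1-d}\rho_d(1-|\mathbf b|/y,\mathbf b/y)$. For $|\mathbf b|<y'\le y$,
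$$q_{y'}(\mathbf b)=q_y(\mathbf b)\Big(\frac{y'-|\mathbf b|}{y-|\mathbf b|}\Big)^{\alpha-1}\exp O\Big(\frac{y-y'}{y'}\Big). \tag{4}$$
Second, $\rho_d$, extended by zero, has bounded variation on $\mathbb R^{d-1}$. Put $M_0=4\bar d$. For $y\ge M_0$ and $|x_1|,|x_2|\le\bar d$, it follows that
$$\big\|\mathrm{Law}\big((y+x_1+x_2)\mathbf s\big)-\mathrm{Law}\big(y\mathbf s+(x_1,x_2,0,\dots)\big)\big\|\lesssim1/y. \tag{5}$$

Fix $x_0\in(0,1)$; if $\alpha=1$ we also allow $x_0=0$. Let $E=(x_0,1)\times\Omega$, with the measure $de=dx\,\mathbb Q(d\omega)$. For $f\in L^2(E)$, define
$$\Delta_M[f]=\int_Ef(e)\big([e]P_{M-x}-P_M\big)\,de .$$

**Lemma 2 (inserting one leaf).** *For $M\ge2$, there is a linear map $G_M:L^2(E)\to L^2(\mathbb P_M)$ with two properties. The image of the measure $G_Mf\cdot\mathbb P_M$ under the map taking a tree to its leaves is $\int f(e)[e]P_{M-x}\,de$. Moreover,*
$$\Big\|G_Mf-\int f\Big\|_2\lesssim M^{-1/2}\|f\|_2 .$$
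*In particular, $\|\Delta_M[f]\|\lesssim M^{-1/2}\|f\|_2$.*

*Proof. Step 1: The insertion.* Let $y_0\ge M_0$ be a constant, to be chosen below. Given $e=(x,\omega)$ and a tree $T$ of size $y-x\ge1$, we construct a tree of size $y$ as follows.

- If $y<y_0$, create a root whose first child is $e$ and whose second child is the root of $T$.
- If $y\ge y_0$, choose an internal child of the root of $T$, with probability proportional to its size. Insert $e$ recursively into its subtree.

The leaves of the new tree are those of $T$, together with $e$.

Let $T$ have law $\mathbb P_{y-x}$, and integrate the law of the new tree against $f(e)\,de$, where $f$ is supported in $\{x\le y-1\}$. We claim that the resulting measure has a density $G_yf$ with respect to $\mathbb P_y$. Its mean is then $\int f$.

For $y<y_0$, the density is $yf(e_1)/\rho_2(x_1/y,1-x_1/y)$ if the root has two children and the first is a leaf $e_1=(x_1,\omega_1)\in E$, and it is zero otherwise. These splits have an internal child, so they are not modified. The denominator is bounded below, and so $\|G_yf\|_2\le C(y_0)\|f\|_2$.

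For $y\ge y_0$, let the children of the root have sizes $y_i=ys_i$ and subtrees $T_i$, and let $\mathbf b=(y_l)_{l\ne i}$. Then
$$G_yf=\sum_iG_{y_i}(fr_i)(T_i),\qquad r_i(x)=1_{\{y_i-x\ge1\}}\,\frac{y_i-x}{y_i-x+\sum_{l\ne i}y_l1_{\{y_l\ge1\}}}\cdot\frac{q_{y-x}(\mathbf b)}{q_y(\mathbf b)} .$$
This recursion proves the claim: take $f\geq 0$, argue by induction on the depth of the insertion, and use monotone convergence.

By (4), $r_i(x)=s_i(1-x/y_i)^\alpha1_{\{y_i\ge1+x\}}(1+O(1/y))$. Hence, with $C$ independent of $y_0$,
$$0\le r_i\le s_i(1+C/y),\qquad|r_i-s_i|\le C/y. \tag{6}$$

*Step 2: The variance.* Let $V_g(y)$ be the supremum, over $\|f\|_2\le1$, of the variance of the conditional expectation of $G_yf$ given the first $g$ generations. Set $V_g(y)=0$ for $y\le1$.

Let $y\ge y_0$. Given the first split, the subtrees are independent. The conditional mean of $G_yf$ is $\int f\sum_ir_i=\int f+O(\|f\|_2/y)$, by (6). Therefore
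$$V_{g+1}(y)\le(1+C/y)\,\mathbb E\sum_is_i^2V_g(ys_i)+C/y^2 .$$
Put $W_g(y)=1+yV_g(y)$, and let $B$ be a random variable with density $\beta$. Then
$$W_{g+1}(y)\le(1+C/y)\,\mathbb EW_g(yB).$$

Consider the function $W(y)=2-(y\vee1)^{-1/2}$. Write $\mathbb E\min(2,B^{-1/2})=1+c$, where $c>0$. For $y\ge4$,
$$(1+C/y)\,\mathbb EW(yB)\le2-(1+c)y^{-1/2}+2C/y .$$
We choose $y_0$ so that the right-hand side is at most $W(y)$ for $y\ge y_0$.

Now $W_0=1$, and $W_g$ is bounded on $(0,y_0)$ uniformly in $g$. By induction, $W_g\le C'W$ for a constant $C'$ and all $g$. Thus $V_g(y)\le2C'/y$, and Fatou's lemma completes the proof. ∎

**Lemma 3 (inserting several leaves).** *Let $1\le j\le\bar d$, $k\in L^2(E^j)$ and $M\ge M_0$. Let $k_i$ be the integral of $k$ over all variables except $e_i$. Then*
$$\int k\,[e_1]\cdots[e_j]\,P_{M-x_1-\dots-x_j}=\Big(\int k\Big)P_M+\sum_{i=1}^j\Delta_M[k_i]+O\big(\|k\|_2M^{-5/6}\big).$$

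*Proof.* We insert the leaves into independent subtrees. If $j=1$, let $M_1=M$. Otherwise, split $M$, call the size of its first child $M_1$, and repeat the construction on its second child with $j-1$ in place of $j$. This gives sizes $M_1,\dots,M_j$ and a list $\mathbf b$ of the remaining pieces.

Each $M_i/M$ is a product of independent ratios with bounded densities, so $\mathbb EM_i^{-5/6}\lesssim M^{-5/6}$. Let $\mathcal G$ be the event that all the $M_i$ are at least $M_0$. By (5) and induction on $j$,
$$P_{M-x_1-\dots-x_j}=\mathbb E\Big[1_{\mathcal G}\,P_{\mathbf b}\prod_iP_{M_i-x_i}\Big]+O(M^{-5/6}), \tag{7}$$
uniformly over $x_1,\dots,x_j\in[0,1]$.

On $\mathcal G$, the measure $\int k\prod_i[e_i]P_{M_i-x_i}$ is the image of $(\bigotimes_iG_{M_i})k\cdot\bigotimes_i\mathbb P_{M_i}$. This follows from Lemma 2 when $k$ is a product, and in general by linearity and continuity.

As in Hoeffding's decomposition, write each $G_{M_i}$ as the sum of $f\mapsto\int f$ and an operator of norm $O(M_i^{-1/2})$, and expand the tensor product. Norms of Hilbert space operators multiply under tensor products. The measure is therefore equal to
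$$\Big(\int k\Big)\prod_iP_{M_i}+\sum_i\Delta_{M_i}[k_i]\prod_{l\ne i}P_{M_l}+O\Big(\frac{\|k\|_2}{\min_iM_i}\Big).$$
Multiply by $1_{\mathcal G}P_{\mathbf b}$ and take expectations. The error becomes $O(\|k\|_2M^{-5/6})$. Applying (7) again, with at most one non-zero $x_i$, identifies the main terms. ∎

The next lemma sums a perturbation over all the nodes where it can occur. For a node $v$ of the unmodified tree grown from $y$, let $\mathbf b(v)$ list the sizes of the siblings of $v$ and of its ancestors.

**Lemma 4 (summing over nodes).** *Let $(P_y)$ be any measurable family of probability measures on multisets. Let $(\Lambda_z)_{0<z<2}$ be a measurable family of signed measures such that $\|\Lambda_z\|\le B$ and*
$$\Big\|\int_0^c\Lambda_zP_{M-z}\,dz\Big\|\le AM^{-1/2}+BM^{-5/6}\qquad(c\le2,\ M\ge M_0).$$
*Then $\Gamma_y=\mathbb E\sum_{v:\,\xi_v<2}\Lambda_{\xi_v}P_{\mathbf b(v)}$ satisfies $\|\Gamma_y\|\lesssim Ay^{1/2}+By^{1/6}$ for $y\ge1$.*

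*Proof. Step 1: The environment of a node.* Set $\Lambda_z=0$ for $z\ge2$. Decomposing along the ancestral line of $v$ gives
$$\Gamma_y=\Lambda_y+\int_0^2Q_{y-z}(z)\Lambda_z\,dz .$$
Here $Q_c(z)=0$ for $c\le0$, and otherwise
$$Q_c(z)=\sum_{k\ge1}\ \sum_{d_1,\dots,d_k}\ \int_{|\mathbf b^1|+\dots+|\mathbf b^k|=c}\ \prod_{i=1}^kd_i\,1_{\{z+c_i\ge1\}}\,q_{z+c_i}(\mathbf b^i)\,P_{\mathbf b^i}.$$
The list $\mathbf b^i$ has length $d_i-1$, and $c_i=|\mathbf b^i|+\dots+|\mathbf b^k|$. The integral is taken over all coordinates but one. The numbers $z+c_i$ are the sizes of the ancestors.

The mass of $Q_c(z)$ is the mean density of nodes of size $z$ in the tree grown from $c+z$. An internal node of size $\xi$ contributes $\mu(z/\xi)/\xi\le\|\mu\|_\infty$ to this density. Hence
$$\|Q_c(z)\|\lesssim1+c .$$
The same bound holds if the integrand is multiplied by $\sum_i(z+c_i)^{-1}$. Indeed, cutting the line at the $i$th ancestor shows that the weighted mass is
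$$\mathbb E\sum_{v\text{ internal}}\xi_v^{-1}\|Q_{\xi_v-z}(z)\|\lesssim1+c .$$

*Step 2: Bounded variation.* Let $z<z'<2$. By (4), the scalar weight in $Q_c(z')$ is at least the weight in $Q_c(z)$ multiplied by $1-C(z'-z)\sum_i(z+c_i)^{-1}$. By Step 1, the negative part of $Q_c(z')-Q_c(z)$ has mass $O((z'-z)(1+c))$. Therefore
$$\|Q_c(z')-Q_c(z)\|\le\|Q_c(z')\|-\|Q_c(z)\|+C(z'-z)(1+c).$$
The first two terms on the right telescope, so $z\mapsto Q_c(z)$ has total variation $O(1+c)$ on $(0,2)$. Approximating by step functions and summing by parts, we obtain
$$\Big\|\int_0^2Q_c(z)\Lambda_zP_{M-z}\,dz\Big\|\lesssim(1+c)\big(AM^{-1/2}+BM^{-5/6}\big)\qquad(M\ge M_0). \tag{8}$$

*Step 3: The first split.* For $y<M_0$ the lemma is immediate, since the mean number of nodes is bounded. Let $y\ge M_0$, and let $d$ be the number of children of the root. By exchangeability,
$$\Gamma_y=\mathbb E\big[d\,\Gamma_{ys_1}P_{ys_2}\cdots P_{ys_d}\big].$$
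Substitute the formula of Step 1 for $\Gamma_{ys_1}$. For each $z$, apply (5) with $(x_1,x_2)=(z,-z)$, and discard the event $\{ys_2<M_0\}$. Both operations have cost $O(1/y)$ in total variation, and the integrand has norm $O(yB)$. Thus
$$\Gamma_y=\mathbb E\Big[d\,1_{\{ys_2\ge M_0\}}\,P_{ys_3}\cdots P_{ys_d}\int_0^2Q_{ys_1}(z)\Lambda_zP_{ys_2-z}\,dz\Big]+O(B).$$
The lemma follows from (8) and $\mathbb Es_2^{-5/6}<\infty$. ∎

We shall also use the following identity. Suppose that the splitting densities are affine in a parameter $\theta$, with uniformly bounded logarithmic derivative. The *score* $S$ of a tree is the sum of these logarithmic derivatives over its internal nodes. Let $\dot P^\theta_y$ be the image of $S\cdot\mathbb P_y^\theta$ under the map taking a tree to its leaves. The density of a finite tree is a finite product, and $\mathbb E|S|\lesssim y$ uniformly in $\theta$. Hence Fubini's theorem gives
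$$P_y^{\theta_1}-P_y^0=\int_0^{\theta_1}\dot P_y^\theta\,d\theta. \tag{9}$$

### 5.5. Proof of Theorem 4

*Step 1: Construction of $\nu_\varepsilon$.* Let $\varphi_0$ be smooth and supported in $[-1,1]$, with $\varphi_0(0)=1$ and $\int\varphi_0=0$. With $h=n^{-1/(2s+3)}$, set
$$\psi(u)=\tau h^s\Big[\varphi_0\Big(\frac{u-a}h\Big)+\varphi_0\Big(\frac{1-u-a}h\Big)\Big].$$
Define $\nu_\varepsilon$ by adding $\psi(u)$ to $\rho_2(u,1-u)$. For small $h$, this is a dislocation measure, and $\beta_\varepsilon(u)-\beta_0(u)=2u\psi(u)$. The first two assertions follow.

Let $\Psi(x)=\int_0^x\psi(u)\,du/u$. Each bump has integral zero. So $\Psi=O(\tau h^{s+1})$ within distance $h$ of $a$ or $1-a$, and $\Psi=O(\tau h^{s+2})$ elsewhere. In $L^2(0,1)$, we get
$$\|\psi\|_2\lesssim\tau h^{s+1/2},\qquad\|\Psi\|_2\lesssim\tau h^{s+3/2}. \tag{10}$$
Fix $x_0>0$ and $\chi\in(1,2)$ such that $\psi$ is supported in $(x_0,1/\chi)$ for all small $h$.

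*Step 2: Perturbing one layer.* For $0\le\theta\le1$, let $P_y^\theta$ refer to the chain in which binary splits of sizes in $[1,\chi)$ have density $\rho_2+\theta\psi$, and all other splits follow $\nu_0$. The perturbed splits produce two leaves, so this is a modification in the sense of Section 5.4.

The splits of the ancestors of an internal node are not modified. Summing the score over the nodes therefore gives $\dot P_y^\theta=\Gamma_y$, in the notation of Lemma 4, for the family $(P_y^\theta)$ and
$$\Lambda_z=1_{[1,\chi)}(z)\int\psi(u)\,[zu]\,[z(1-u)]\,du .$$
For $1\le c\le\chi$, a change of variables gives
$$\int_0^c\Lambda_zP^\theta_{M-z}\,dz=\iint k(x_1,x_2)\,[x_1][x_2]\,P^\theta_{M-x_1-x_2}\,dx_1dx_2,$$
where $k=z^{-1}\psi(x_1/z)1_{\{1\le z\le c\}}$ and $z=x_1+x_2$.

We have $\iint k=0$ and $\|k\|_2\lesssim\|\psi\|_2$. Both marginals of $k$ are equal to
$$\int_1^c\psi(x/z)\,\frac{dz}z=\Psi(x)-\Psi(x/c).$$
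By Lemmas 2 and 3, the hypothesis of Lemma 4 holds with $A\lesssim\|\Psi\|_2$ and $B\lesssim\|\psi\|_2$. By (9),
$$\|P_y^1-P_y^0\|\lesssim y^{1/2}\|\Psi\|_2+y^{1/6}\|\psi\|_2\qquad(y\ge1). \tag{11}$$

*Step 3: Perturbing all layers.* Let $H_j$ be the law of the leaves grown from $n$ when sizes in $[1,\chi^j)$ split according to $\nu_\varepsilon$ and larger sizes split according to $\nu_0$. Then $H_0$ is the law of the data under $\nu_0$. Once $\chi^j>n$, $H_j$ is their law under $\nu_\varepsilon$.

The laws $H_j$ and $H_{j+1}$ are obtained by applying the same Markov kernel to the multiset of fragments frozen at threshold $\chi^j$. By scaling, $\|H_{j+1}-H_j\|$ is therefore at most the left-hand side of (11) at $y=n\chi^{-j}$. Summing the two geometric series and using (10), we obtain
$$\big\|\mathrm{Law}_{\nu_\varepsilon}(X_\varepsilon)-\mathrm{Law}_{\nu_0}(X_\varepsilon)\big\|\lesssim\tau\big(n^{1/2}h^{s+3/2}+n^{1/6}h^{s+1/2}\big)\le2\tau .$$
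Here we used $nh^{2s+3}=1$ and $(2s+1)/(2s+3)\ge1/3$.

*Step 4: The minimax bound.* Fix an integer $\alpha>\max(\kappa,s,4)$. Let $\nu_0$ be binary, with density proportional to
$$\Big(\frac{u(1-u)}{u(1-u)+\iota}\Big)^{\alpha-1},\qquad\iota>0 .$$
It is regular, $\beta_0$ is smooth on $[0,1]$, and $\pi_0\in\Pi(\alpha)\cap\mathcal R(\alpha)$.

As $\iota\to0$, its transform converges uniformly on $\{\Re z\ge-1/2\}$ to $2/(2+z)$. By Rouché's theorem, for small $\iota$ it has no non-zero root in this half-plane. The same is then true of $\nu_\varepsilon$ for small $\varepsilon$.

Since $\beta_\varepsilon=\beta_0$ near $0$ and $1$, both measures lie in $\Sigma_J(s,L)$ for large $L$, and both satisfy the hypotheses of [6, Theorem 4]. For any estimator, the two probabilities of an error at least $a\tau v_\varepsilon$ add up to at least $1-C\tau$; this is the usual two-point argument [13, Chapter 2]. Taking $\tau$ small completes the proof. ∎

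### 5.6. Proof of Theorem 5

A slow root produces large random fluctuations of the empirical measure. We perturb $\nu_0$ in the direction of these fluctuations, and show that they hide the perturbation.

*Step 1: The family.* Let $\nu_0$ be a mixture of $\mathrm{Beta}(k,k)$ binary splits with weight $1-2\iota$, uniform binary splits with weight $\iota$, and uniform ternary splits with weight $\iota$. It is regular with $\alpha=1$, and its function $\mu$ is a polynomial.

As in Section 4.1, for large $k$ and small $\iota$ there is $\lambda\ne1$ with $\Re\lambda>3/4$ and $\int_0^1u^\lambda\mu(u)\,du=1$. Define the polynomial
$$\phi_\lambda(x)=x^{-1-\lambda}\int_0^xu^\lambda\mu(u)\,du,$$
and define $\phi_1$ by the same formula with $1$ in place of $\lambda$. Then $\phi_\lambda(1)=\phi_1(1)=1$ and $(x^2(\phi_\lambda-\phi_1))'=(1-\lambda)x\phi_\lambda$. Hence $\dot\mu=\Re((1-\lambda)\phi_\lambda)$ satisfies
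$$x^{-2}\int_0^xu\dot\mu(u)\,du=\Re(\phi_\lambda-\phi_1)(x),\qquad\int_0^1u\dot\mu(u)\,du=0. \tag{12}$$

Every real polynomial is the mean density of ratios of some signed measure with symmetric polynomial densities. Indeed, the binary density $(s_1s_2)^j$ gives a polynomial of degree exactly $2j$. The ternary density $s_1^{2j}+s_2^{2j}+s_3^{2j}$ gives
$$3(1-x)x^{2j}+\frac{6(1-x)^{2j+1}}{2j+1},$$
which has degree exactly $2j+1$.

Choose such a measure $\dot\nu$ for $\dot\mu$. By (12), it has total mass zero. Thus $\nu_\theta=\nu_0+\theta\dot\nu$ is regular for small $\theta$, with uniform constants. Finally, $\int_0^1x\phi_\lambda=0$ and $\int_0^1x\phi_1=m_1(\pi_0)$, so (12) gives
$$\frac d{d\theta}m_1(\pi_\theta)=\int_0^1x\,\Re(\phi_\lambda-\phi_1)(x)\,dx=-m_1(\pi_0).$$

*Step 2: Splitting an inserted fragment.* Let $K$ be a large power of $2$. Suppose that $0\le\theta\le K^{-2}$ and $M\ge M_0K$. We work under $\nu_\theta$, and constants do not depend on $\theta$, $K$ or $M$.

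Take the mark $\omega$ of a fragment to be the infinite tree of its future splitting ratios. Now let $[e]$ denote the Dirac mass at the multiset of leaves that $e=(x,\omega)$ produces at threshold $1$. This extends the definition of $\Delta_M[f]$ to functions on $(0,K)\times\Omega$.

Replacing marked fragments by their final leaves is an algebra homomorphism of norm one. We may therefore apply Lemmas 2 and 3 at any threshold $K'\in[1,K]$, with $x_0=0$, and then continue the fragmentation. By scaling,
$$\|\Delta_M[f]\|\lesssim K'M^{-1/2}\|f\|_2\quad\text{if $f$ is supported in }\{x<K'\}. \tag{13}$$
Similarly, Lemma 3 holds at threshold $K$ with error $O(K^3\|k\|_2M^{-5/6})$.

For $w$ supported in $[1,\infty)$, set
$$\mathcal T_\theta w(x)=\int_x^\infty w(z)\,(\mu+\theta\dot\mu)(x/z)\,\frac{dz}z,\qquad\dot{\mathcal T}=\partial_\theta\mathcal T_\theta .$$
Let $\ell=d\dot\nu/d\nu_\theta$, which is bounded and centred. Let $S(e)$ be the score of the tree generated by $e$. It has mean zero and second moment $O(x)$, and it vanishes for $x<1$.

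Suppose that $w$ is supported in $(1,K)$, with $|w|\lesssim K^2$. A marked fragment $e$ of size $z\ge1$, with children $e_1,\dots,e_d$, satisfies
$$[e]=\prod_i[e_i],\qquad S(e)=\ell(\mathbf s)+\sum_iS(e_i).$$
In the coordinates of the children, $w(z)\,de$ has density $k^d=w(z)z^{1-d}\rho_d(\mathbf x/z)$, where $z=|\mathbf x|$ and $\rho_d$ is the density of $\nu_\theta$.

Summed over $d\in\{2,3\}$ and over $i$, the marginals of $k^d$ give $\mathcal T_\theta w$. Those of $k^dS(e)$ give $\dot{\mathcal T}w+(\mathcal T_\theta w)S$, because the variables $S(e_i)$ are centred. Lemma 3 therefore yields
$$\Delta_M[w-\mathcal T_\theta w]=O(K^CM^{-5/6}), \tag{14}$$
$$\Delta_M[(w-\mathcal T_\theta w)S]=\Delta_M[\dot{\mathcal T}w]+O(K^CM^{-5/6}). \tag{15}$$

*Step 3: Two hidden directions.* Take $w(z)=z^{-1-\lambda}1_{(1,K)}(z)$. The substitution $u=x/z$ and the equation for $\lambda$ give
$$\mathcal T_0w-w=\phi_\lambda1_{(0,1)}-K^{-1-\lambda}\phi_\lambda(\cdot/K)1_{(0,K)} .$$
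By (13), the last term contributes $O(K^{1/2-\Re\lambda}M^{-1/2})$ to $\Delta_M$. The function $\dot{\mathcal T}w$ is bounded and supported in $(0,K)$, so $\theta\dot{\mathcal T}w$ contributes $O(K^{-1/2}M^{-1/2})$. The same argument applies with $1$ in place of $\lambda$. By (14),
$$\big\|\Delta_M[\phi_\lambda1_{(0,1)}]\big\|+\big\|\Delta_M[\phi_11_{(0,1)}]\big\|\lesssim K^{-1/4}M^{-1/2}+K^CM^{-5/6}. \tag{16}$$

*Step 4: The score of a fragment smaller than $K$.* Fix $\eta\in(0,1/4]$ such that $0$ is the only root for $\pi_0$ in $\{\Re z\ge-\eta\}$. By Rouché's theorem and Lemma 1, uniformly for small $\theta$, the renewal density of $\pi_\theta$ is $1/m+O(e^{-\eta r})$, where $m=m_1(\pi_\theta)$.

For $1<c\le K$, define
$$w(z)=1_{(1,c)}(z)\int_{[0,\log(c/z))}e^{2r}\,U(dr).$$
Since $\pi_\theta(r)=e^{-2r}(\mu+\theta\dot\mu)(e^{-r})$, the renewal equation gives $w-\mathcal T_\theta w=1_{(1,c)}$ on $(1,\infty)$. Moreover,
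$$w(z)=\frac{c^2}{2m}\,z^{-2}+O\big((c/z)^{2-\eta}\big)\qquad\text{for all }z>1,$$
the case $z\ge c$ being trivial. By (12),
$$\dot{\mathcal T}w=\frac{c^2}{2m}\,\Re(\phi_\lambda-\phi_1)1_{(0,1)}+g,\qquad|g(x)|\lesssim K^{2-\eta}(1+x)^{\eta-2}1_{\{x<K\}} .$$
Apply (13) separately to the restrictions of $g$ to $(0,1)$ and to the dyadic intervals. This gives
$$\|\Delta_M[g]\|\lesssim K^{2-\eta}M^{-1/2}\sum_{j\ge0}2^{j(\eta-1/2)}\lesssim K^{2-\eta}M^{-1/2}.$$
Since $S$ vanishes for $x<1$, the left-hand side of (15) is $\int_0^c\dot P_zP_{M-z}\,dz$. Combining (15) and (16), we obtain
$$\Big\|\int_0^c\dot P_zP_{M-z}\,dz\Big\|\lesssim K^{2-\eta}M^{-1/2}+K^CM^{-5/6}\qquad(c\le K). \tag{17}$$

*Step 5: Conclusion.* Split the score of the tree grown from $n$ into two parts. The nodes of size at least $K$ contribute a martingale with second moment $O(n/K)$.

The other part is the sum of the scores of the fragments frozen at threshold $K$. Its contribution to $\dot P_n$ is $\Gamma_{n/K}$, in the notation of Lemma 4, for the family $(P_{Ky})_y$ and $\Lambda_z=\dot P_{Kz}1_{\{z<1\}}$. By (17) and scaling, the hypothesis of that lemma holds with $A\lesssim K^{1/2-\eta}$ and $B\lesssim K^C$. Therefore
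$$\|\dot P_n^\theta\|\lesssim K^{-\eta}n^{1/2}+K^Cn^{1/6}\qquad(0\le\theta\le K^{-2}).$$

Take $K$ of order $n^\zeta$, where $0<\zeta\le1/8$ and $C\zeta\le1/6$. Put $\eta_0=\zeta\eta/2$. Then $\theta_\varepsilon=n^{\eta_0-1/2}\le K^{-2}$ for large $n$, and $\|\dot P_n^\theta\|\lesssim n^{1/2-2\eta_0}$ for $0\le\theta\le\theta_\varepsilon$. By (9),
$$\|P_n^{\theta_\varepsilon}-P_n^0\|\lesssim n^{-\eta_0}\to0 .$$
This proves Theorem 5. ∎
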